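\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\hf}{\tfrac12}
\newcommand{\Il}{\mathcal{I}_{\ell}}
\newcommand{\hv}{h^{\vee}}
\newcommand{\ap}[2]{\langle #1\rangle_{#2}}

\title[T and Y-systems of type $B_r$ by linear algebra]
{Periodicities of T and Y-systems\\
and dilogarithm identities of type $B_r$\\
by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Inoue, Iyama, Keller,
Kuniba, and Nakanishi on the restricted T and Y-systems of type $B_r$:
the half and full periodicities of both systems, and the dilogarithm
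identities, for all ranks and levels.
The periodicities come from a rank computation for the Jacobi-Trudi
matrix of a solution.
No cluster algebras, categories, or flag varieties are needed.
The only facts we quote are Jacobi's identity for determinants and
Euler's relation for the dilogarithm.
\end{abstract}

\maketitle

\tableofcontents

\section{Main results}

\subsection{Background}
A quantum affine algebra and a level determine two discrete dynamical
systems, the restricted T and Y-systems \cite{KN,KNS}.
Their periodicities were conjectured in \cite{KNS,IIKNS},
and the accompanying dilogarithm identities in \cite{Ki,Ku}.
For type $B_r$ all these conjectures were settled by
Inoue, Iyama, Keller, Kuniba, and Nakanishi \cite{IIKKN}.

The known routes to the periodicity in type $B_r$ pass through
{\em cluster algebras}.
In \cite{IIKKN} the systems are realized by mutations of a quiver,
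the tropical Y-system is solved with the help of root systems,
and the tropical periodicity is lifted by Plamondon's categorification
\cite{Pl}.
The last step can now be taken from the synchronicity theorem \cite{N3},
which rests in turn on sign-coherence and Laurent positivity.
A second route was opened by Shen and Weng \cite{SW} and recently
extended to the nonsimply laced Y-systems by Mizuno
\cite[Appendix A]{M}.
It uses the cluster structure of double Bott-Samelson cells to identify
the time evolution with a rotation of configurations of flags.
Both routes have the merit of covering all types.

In type $A$ there are also {\em elementary} proofs \cite{V,Hen,Sz}.
In particular, one can argue with determinants and linear difference
equations, as for frieze patterns \cite{V,IIKNS,MOST}.
This determinant method was carried over to type $C$ in \cite{IIKNS}
by a reduction to type $A$.
No such reduction was available for type $B$, where that paper
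reached only level 2, by a different method.
Here we show that determinants do suffice in type $B$ at every level.
We then deduce the dilogarithm identities in the same elementary setting.

\subsection{Restricted T and Y-systems of type $B_r$}
Throughout, $r\geq 2$ and $\ell\geq 2$ are integers, and
\[
I=\{1,\dots,r\},\qquad
t_1=\dots=t_{r-1}=1,\quad t_r=2,\qquad
\hv=2r-1,\qquad N=\hv+\ell .
\]
The variables are labelled by
\[
\Il=\{(a,m,u)\mid a\in I;\ 1\leq m\leq t_a\ell-1;\ u\in\hf\mathbb{Z}\}.
\]
When the index $a$ is understood, we write $u^{\pm}=u\pm 1/t_a$.

\begin{definition}[\cite{KNS}]
The {\em T-system} $\mathbb{T}_{\ell}(B_r)$ consists of the relations
\begin{align}
\label{eq:T}
T^{(a)}_m(u^-)T^{(a)}_m(u^+)
=T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)+M^{(a)}_m(u)
\end{align}
for $(a,m,u)\in\Il$, with the {\em unit boundary condition}
$T^{(a)}_0(u)=T^{(a)}_{t_a\ell}(u)=1$. Here
\begin{align*}
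M^{(a)}_m(u)&=T^{(a-1)}_m(u)T^{(a+1)}_m(u)\qquad (a\leq r-2),\\
M^{(r-1)}_m(u)&=T^{(r-2)}_m(u)T^{(r)}_{2m}(u),\\
M^{(r)}_{2m}(u)&=T^{(r-1)}_m(u-\hf)T^{(r-1)}_m(u+\hf),\\
M^{(r)}_{2m+1}(u)&=T^{(r-1)}_m(u)T^{(r-1)}_{m+1}(u),
\end{align*}
and $T^{(0)}_m(u)$ always means $1$.
\end{definition}

\begin{definition}[\cite{KN}]
The {\em Y-system} $\mathbb{Y}_{\ell}(B_r)$ consists of the relations
\begin{align}
\label{eq:Y}
Y^{(a)}_m(u^-)Y^{(a)}_m(u^+)
=\frac{K^{(a)}_m(u)}
{(1+Y^{(a)}_{m-1}(u)^{-1})(1+Y^{(a)}_{m+1}(u)^{-1})}
\end{align}
for $(a,m,u)\in\Il$, with
$Y^{(0)}_m(u)=Y^{(a)}_0(u)^{-1}=Y^{(a)}_{t_a\ell}(u)^{-1}=0$. Here
\begin{align*}
K^{(a)}_m(u)&=(1+Y^{(a-1)}_m(u))(1+Y^{(a+1)}_m(u))\qquad (a\leq r-2),\\
K^{(r-1)}_m(u)&=(1+Y^{(r-2)}_m(u))
\prod_{\pm}(1+Y^{(r)}_{2m\pm1}(u))(1+Y^{(r)}_{2m}(u\pm\hf)),\\
K^{(r)}_{2m}(u)&=1+Y^{(r-1)}_m(u),\qquad K^{(r)}_{2m+1}(u)=1.
\end{align*}
\end{definition}

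A solution in positive real numbers is called a {\em positive solution}.

\subsection{Periodicities}
We denote by $\mathscr{T}_{\ell}(B_r)$ the commutative ring presented by
the generators $T^{(a)}_m(u)^{\pm1}$, $(a,m,u)\in\Il$, and the relations
$\mathbb{T}_{\ell}(B_r)$.
Likewise $\mathscr{Y}_{\ell}(B_r)$ is the semifield presented by the
$Y^{(a)}_m(u)$ and $\mathbb{Y}_{\ell}(B_r)$.
(A semifield is a multiplicative abelian group with a commutative,
associative addition over which the product distributes.)

\begin{theorem}[\cite{IIKKN}]
\label{thm:T}
In $\mathscr{T}_{\ell}(B_r)$, for all $(a,m,u)\in\Il$, we have
\par
(i) $T^{(a)}_m(u+N)=T^{(a)}_{t_a\ell-m}(u)$ (half periodicity),
\par
(ii) $T^{(a)}_m(u+2N)=T^{(a)}_m(u)$ (full periodicity).
\end{theorem}

\begin{theorem}[\cite{IIKKN}]
\label{thm:Y}
In $\mathscr{Y}_{\ell}(B_r)$, for all $(a,m,u)\in\Il$, we have
\par
(i) $Y^{(a)}_m(u+N)=Y^{(a)}_{t_a\ell-m}(u)$ (half periodicity),
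\par
(ii) $Y^{(a)}_m(u+2N)=Y^{(a)}_m(u)$ (full periodicity).
\end{theorem}

In \cite{IIKKN} the same equalities are stated in a subring
$\mathscr{T}^{\circ}_{\ell}(B_r)$ and a subgroup
$\mathscr{Y}^{\circ}_{\ell}(B_r)$ containing their two sides.

\subsection{Dilogarithm identities}
The Rogers dilogarithm
\[
L(x)=-\frac12\int_0^x
\left(\frac{\log(1-t)}{t}+\frac{\log t}{1-t}\right)dt
\]
is continuous on $[0,1]$ and satisfies Euler's relation
$L(x)+L(1-x)=\pi^2/6$.

\begin{theorem}[\cite{IIKKN}]
\label{thm:DI}
Every positive solution of $\mathbb{Y}_{\ell}(B_r)$ satisfies
\begin{align}
\label{eq:DI1}
\frac{6}{\pi^2}\sum_{\substack{(a,m,u)\in\Il\\ 0\leq u<2N}}
L\left(\frac{Y^{(a)}_m(u)}{1+Y^{(a)}_m(u)}\right)&=4r(2r\ell-2r+1),\\
\label{eq:DI2}
\frac{6}{\pi^2}\sum_{\substack{(a,m,u)\in\Il\\ 0\leq u<2N}}
L\left(\frac{1}{1+Y^{(a)}_m(u)}\right)&=4\ell(r\ell+\ell-1).
\end{align}
If the solution is independent of $u$, then, with
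$\dim\mathfrak{g}=r(2r+1)$,
\begin{align}
\label{eq:DI3}
\frac{6}{\pi^2}\sum_{a\in I}\sum_{m=1}^{t_a\ell-1}
L\left(\frac{Y^{(a)}_m}{1+Y^{(a)}_m}\right)
=\frac{\ell\dim\mathfrak{g}}{\hv+\ell}-r .
\end{align}
\end{theorem}

\subsection{Outline of method and contents}
The proof is built on three observations.

{\bf Observation 1.} {\em If the boundary values $T^{(a)}_{t_a\ell}(u)$
are set free, the two periodicities become a single statement.}

Indeed, every positive solution of the Y-system then comes from a
solution of \eqref{eq:T}.
This is the restricted form of a construction in
\cite[Section 2]{IIKNS}.
In type $A$ a boundary of this kind appears in \cite{Hen}.

{\bf Observation 2.} {\em The level restriction confines the rows and the
columns of the Jacobi-Trudi matrix, locally, to one and the same space of
dimension $\ell$.}

By Kuniba, Ohta, and Suzuki \cite{KOS} (see also \cite{KNH}), the
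$T^{(a)}_m(u)$ are determinants in the $T^{(a)}_1(u)$.
We write them as minors of a matrix $H$ with
$H(x,y)+H(y,x)=s(x)s(y)$, bordered by the function $s=T^{(r)}_1$.
The restriction at the nodes $a<r$ bounds the rank of the rows and of the
columns. The restriction at the node $r$ puts $s$ in both spans, so the
spans coincide.
Half periodicity is read off by expanding a column, or $s$, in terms of
rows.
To our knowledge this step is new. It takes the place of the
categorification and of the flag geometry.

{\bf Observation 3.} {\em The dilogarithm sum is constant along rays of
initial data, and a product of sines gives its value.}

The plan of proving constancy and then passing to a $0/\infty$ limit is
that of \cite{FS,C,N1,IIKKN}.
Our proof of constancy is a summation by parts, akin to the telescoping
arguments of \cite{FG,N2}.
The limit is suggested by the factorization property of
\cite{N1,IIKKN}, but one explicit tropical solution is enough for us.

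Sections 2, 3, and 4 carry out these observations in turn.
None of the works just mentioned is needed to read them.

\section{T-system with free boundary}

We first reduce both periodicities to a question on the following objects.

\begin{definition}
A {\em free solution} is a family of positive numbers $T^{(a)}_m(u)$
($a\in I$, $1\leq m\leq t_a\ell$, $u\in\hf\mathbb{Z}$) satisfying
\eqref{eq:T} for all these $(a,m,u)$, where
\[
T^{(a)}_0(u)=1,\qquad T^{(a)}_{t_a\ell+1}(u)=0.
\]
\end{definition}

A positive solution of $\mathbb{T}_{\ell}(B_r)$ is a free solution, since
for it the added relations at $m=t_a\ell$ read $1=0+1$.

\subsection{Recursions in $u$ and in $m$}
\label{subsec:rec}
The relations \eqref{eq:T} and \eqref{eq:Y} have a common shape:
\begin{itemize}
\item[(R)] The relation labelled $(a,m,u)$ can be solved for either of
the unknowns at $(a,m,u^{\pm})$. Every other unknown in it has a label
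$(b,n,v)$ with $|v-u|\leq\hf$, and with $v=u$ if $a=b=r$.
\end{itemize}
Let $S$ be the set of labels of unknowns with $-1/t_a\leq u<1/t_a$.
By (R), the relations with $u\geq0$ determine the unknowns after $S$ one
at a time, in order of increasing $u$ and, for equal $u$, of increasing
$a$. The relations with $u<0$ do the same before $S$, with $u$ decreasing.
Each relation is used exactly once.
Hence arbitrary positive values on $S$ extend uniquely to a positive
solution of either system, and likewise to a free solution.

\begin{lemma}
\label{lem:pos}
It suffices to prove Theorems \ref{thm:T} and \ref{thm:Y} for positive
solutions.
\end{lemma}

\begin{proof}
Let $z$ be the tuple of generators labelled by $S$.
The recursion writes each generator as $P(z)/Q(z)$, where $P,Q$ are
nonzero polynomials with nonnegative integer coefficients and $P(z),Q(z)$
are invertible.
(In the ring, $P(z)$ is invertible because $Q(z)$ and the generator are.)
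If two generators $P/Q$ and $P'/Q'$ agree on all positive solutions, then
$PQ'=P'Q$ as polynomials. So the generators are equal.
\end{proof}

One can also solve \eqref{eq:T} in the direction of $m$.

\begin{lemma}
\label{lem:unique}
Let $\varepsilon\in\{0,1\}$. Let two real families, indexed by
$0\leq m\leq t_a\ell+\varepsilon$, satisfy \eqref{eq:T} for
$0<m<t_a\ell+\varepsilon$.
If they agree for $m=0,1$, and one of them has no zeros for $m<t_a\ell$,
then they are equal.
\end{lemma}

\begin{proof}
Solve \eqref{eq:T} for $T^{(a)}_{m+1}(u)$, and use induction on the pairs
$(m/t_a,a)$ in lexicographic order.
\end{proof}

\subsection{Y-system and free solutions}
We pass to logarithms.
Consider real functions $f=(f^{(a)}_m(u))$ on
$I\times\mathbb{Z}\times\hf\mathbb{Z}$; a function given on a subset is
extended by zero. Define linear operators $A$ and $C$ by
\begin{align*}
(Af)^{(a)}_m(u)&=f^{(a)}_m(u^-)+f^{(a)}_m(u^+)
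-f^{(a)}_{m-1}(u)-f^{(a)}_{m+1}(u),\\
(Cf)^{(a)}_m(u)&=f^{(a)}_m(u^-)+f^{(a)}_m(u^+)
-\log M^{(a)}_m(u)\big|_{T=e^f}.
\end{align*}
A star denotes the transpose for the pairing $(f,g)=\sum fg$, in which one
factor has finite support. Then
\begin{align}
\label{eq:AC}
A^*=A,\qquad C^*A=AC .
\end{align}
To see this, view $A$ and $C$ as $I\times I$ block matrices, and put
\[
(\alpha f)_m(u)=f_m(u-\hf)+f_m(u+\hf),\quad
(\beta f)_m=f_{m-1}+f_{m+1},\quad (\rho f)_m=f_{2m}.
\]
The matrix $A$ is diagonal, with blocks $\alpha^2-2-\beta$ for $a<r$ and
$\alpha-\beta$ for $a=r$.
The diagonal blocks of $C$ are $\alpha^2-2$ and $\alpha$, respectively.
Its other nonzero blocks are $-1$ between adjacent $a,b<r$, and
\[
C_{r-1,r}=-\rho,\qquad C_{r,r-1}=-(\alpha+\beta)\rho^*.
\]
So the symmetry of $AC$ comes down to
$(\alpha^2-2-\beta)\rho=\rho(\alpha+\beta)(\alpha-\beta)$,
which holds because $\rho\beta^2=(2+\beta)\rho$.

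For a positive family $Y$ on $\Il$, put $p=\log(1+Y)$ and
$q=\log(1+Y^{-1})$, so that $\log Y=p-q$.
By the description of $C$ just given, the Y-system is the equation
\begin{align}
\label{eq:Ylog}
C^*p=Aq\quad\text{on }\Il .
\end{align}

\begin{proposition}
\label{prop:lift}
For a free solution $T$, the formula
\begin{align}
\label{eq:TY}
1+Y^{(a)}_m(u)=
\frac{T^{(a)}_m(u^-)T^{(a)}_m(u^+)}{T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)}
\qquad((a,m,u)\in\Il)
\end{align}
defines a positive solution of $\mathbb{Y}_{\ell}(B_r)$.
Every positive solution arises in this way.
\end{proposition}

\begin{proof}
Let $Y$ be a positive family, and let $f$ be supported in
$1\leq m\leq t_a\ell$.
We have $e^{-p}+e^{-q}=1$ on $\Il$, and $q=0$ for $m=0,t_a\ell$.
Therefore $T=e^f$ is a free solution satisfying \eqref{eq:TY} if and only
if
\begin{align}
\label{eq:lift}
Af=p\ \text{ on }\Il,\qquad Cf=q\ \text{ for }0\leq m\leq t_a\ell .
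\end{align}
The values of $C^*g$ on $\Il$ involve only the values of $g$ on $\Il$.
By \eqref{eq:AC}, the first equation in \eqref{eq:lift} thus implies
\begin{align}
\label{eq:err}
C^*p-Aq=A(Cf-q)\quad\text{on }\Il .
\end{align}
This gives the first assertion.

Conversely, assume \eqref{eq:Ylog}.
For any choice of the $f^{(a)}_1(u)$, the equation $Af=p$ defines
$f^{(a)}_m(u)$ successively for $m=2,\dots,t_a\ell$. In particular,
\[
f^{(r)}_2(u)=f^{(r)}_1(u-\hf)+f^{(r)}_1(u+\hf)-p^{(r)}_1(u).
\]
After this substitution, the equations $Cf=q$ at $m=1$ form a system of
shape (R) for the $f^{(a)}_1(u)$. Choose a solution of it.
Then $Cf-q$ vanishes for $m=0,1$, and $A(Cf-q)=0$ on $\Il$ by
\eqref{eq:err}.
By induction on $m$, it vanishes for $0\leq m\leq t_a\ell$.
\end{proof}

\section{Determinant realization and periodicity}

\subsection{Periodicity theorem for free solutions}
Both Theorem \ref{thm:T} and Theorem \ref{thm:Y} will be derived from the
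next formula.

\begin{theorem}
\label{thm:free}
Every free solution satisfies
\begin{align}
\label{eq:free}
T^{(a)}_{t_a\ell-m}(u)=T^{(a)}_m(u-N)\,T^{(a)}_{t_a\ell}(u-m/t_a)
\qquad(0\leq m\leq t_a\ell).
\end{align}
\end{theorem}

The proof occupies the next two subsections, in which a free solution $T$
is fixed.

\subsection{Determinant realization}
Put $s(u)=T^{(r)}_1(u)$ and $d_a=r-a-\hf$.
We define $H(x,y)$ for all $x,y\in\hf\mathbb{Z}$ such that $x-y$ is an odd
integer. For $x>y$ we set
\[
H(u+d_a,u-d_a)=
\begin{cases}
T^{(a)}_1(u)&0\leq a\leq r-1,\\
0&a<0,
\end{cases}
\]
and for $x<y$ we use the rule
\begin{align}
\label{eq:sym}
H(x,y)+H(y,x)=s(x)s(y).
\end{align}
Note that
\begin{align}
\label{eq:tri}
H(x,y)=1\ \text{ if }x-y=\hv,\qquad H(x,y)=0\ \text{ if }x-y>\hv .
\end{align}
We border $H$ by one more index $\bullet$, with
$H(x,\bullet)=H(\bullet,x)=s(x)$ and $H(\bullet,\bullet)=1$.

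Let $[X\,|\,Z]$ be the minor of $H$ with row sequence $X$ and column
sequence $Z$; the empty minor is $1$.
For sequences of numbers $X$ and $Z$ we have
\begin{align}
\label{eq:flip}
\begin{aligned}
{}[\bullet,X\,|\,Z,\bullet]&=[Z\,|\,X]&&\text{if }|X|=|Z|,\\
{}[X\,|\,Z,\bullet]&=[\bullet,Z\,|\,X]&&\text{if }|X|=|Z|+1.
\end{aligned}
\end{align}
Indeed, subtract $s(z)$ times the column $\bullet$ from each column $z$.
This turns $H(x,z)$ into $-H(z,x)$ and $H(\bullet,z)$ into $0$.
Moving the column $\bullet$ to the front then cancels the sign
$(-1)^{|Z|}$.

Write $\ap{u}{m}=(u-m+1,u-m+3,\dots,u+m-1)$ for the progression of length
$m$ centered at $u$.
Deleting its first or last term gives $\ap{u+1}{m-1}$ or $\ap{u-1}{m-1}$,
respectively. For $m\geq0$ put
\begin{align*}
D^{(a)}_m(u)&=[\ap{u+d_a}{m}\,|\,\ap{u-d_a}{m}]\qquad(0\leq a\leq r),\\
E_m(u)&=[\ap{u}{m+1}\,|\,\ap{u}{m},\bullet]
=[\bullet,\ap{u}{m}\,|\,\ap{u}{m+1}].
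\end{align*}
The following is a form of the Jacobi-Trudi solution of \cite{KOS}.

\begin{proposition}
\label{prop:JT}
As long as the lower index of $T^{(a)}$ is at most $t_a\ell+1$, we have
\[
T^{(a)}_m=D^{(a)}_m\quad(a<r),\qquad
T^{(r)}_{2m}=D^{(r)}_m,\qquad T^{(r)}_{2m+1}=E_m .
\]
\end{proposition}

\begin{proof}
The claim is clear for the lower indices $0$ and $1$, and $D^{(0)}_m=1$ by
\eqref{eq:tri}.
By Lemma \ref{lem:unique} it remains to check that the minors satisfy
\eqref{eq:T}. We use Jacobi's identity
\[
\det X^i_k\,\det X^j_l=\det X\,\det X^{ij}_{kl}+\det X^i_l\,\det X^j_k
\qquad(i<j,\ k<l),
\]
where $X$ is a square matrix, and upper and lower indices mark deleted
rows and columns.
We apply it three times. Each time the factors are listed in the order
above, after rewriting by \eqref{eq:flip}.

(a) Let $X$ be the matrix of $D^{(a)}_{m+1}(u)$, with $1\leq a<r$ and
$m\geq1$. Its first and last rows and columns give
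\[
D^{(a)}_m(u+1)D^{(a)}_m(u-1)
=D^{(a)}_{m+1}(u)D^{(a)}_{m-1}(u)+D^{(a-1)}_m(u)D^{(a+1)}_m(u).
\]

(b) Let $X$ have rows $\bullet,\ap{u-\hf}{m+1}$ and columns
$\ap{u+\hf}{m+1},\bullet$, with $m\geq0$.
Its first two rows and last two columns give
\[
E_m(u-\hf)E_m(u+\hf)
=D^{(r-1)}_{m+1}(u)D^{(r-1)}_m(u)+D^{(r)}_{m+1}(u)D^{(r)}_m(u).
\]

(c) For $m\geq1$ take rows $\bullet,\ap{u}{m+1}$ and columns
$\ap{u}{m},\bullet$, and obtain $X$ by adding $(1,0,\dots,0)$ as a new
first column.
Its second and last rows, and its first and last columns, give
\[
D^{(r)}_m(u+\hf)D^{(r)}_m(u-\hf)
=E_m(u)E_{m-1}(u)+D^{(r-1)}_m(u+\hf)D^{(r-1)}_m(u-\hf).
\]
These are all the relations \eqref{eq:T}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:free}}
By Proposition \ref{prop:JT}, the conditions $T^{(a)}_{t_a\ell}\neq0$ and
$T^{(a)}_{t_a\ell+1}=0$, together with $D^{(0)}_{\ell}=1$, say that
\begin{alignat}{2}
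\label{eq:nz}
[\ap{x}{\ell}\,|\,\ap{y}{\ell}]&\neq0&\qquad&(x-y=-1,1,\dots,\hv),\\
\label{eq:z}
[\ap{x}{\ell+1}\,|\,\ap{y}{\ell+1}]&=0&&(x-y=1,3,\dots,\hv-2),
\end{alignat}
and that $E_{\ell}=0$.
We combine them with an evident fact.
\begin{itemize}
\item[(L)] If, in a sequence of vectors, any $\ell$ consecutive terms are
independent and any $\ell+1$ consecutive terms are dependent, then any
$\ell$ consecutive terms span all the others.
\end{itemize}
The next lemma is Observation 2.

\begin{lemma}
\label{lem:rank}
Fix $w\in\hf\mathbb{Z}$.
Restricted to the $\ell+1$ points of $\ap{w}{\ell+1}$, the functions
\[
s,\qquad H(x,\cdot),\qquad H(\cdot,x)
\qquad(x=w-N+2,\,w-N+4,\dots,w+N-2)
\]
span a space of dimension $\ell$.
\end{lemma}

\begin{proof}
Consider the vectors $H(x,\cdot)$ with $w-\ell+1\leq x\leq w+N-2$.
Any $\ell$ consecutive ones are indexed by $\ap{w+j}{\ell}$ with
$j\in\{0,2,\dots,\hv-1\}$, and are independent by \eqref{eq:nz} with
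$y=w-1$.
Any $\ell+1$ consecutive ones are dependent by \eqref{eq:z}.
By (L) they all lie in the $\ell$-dimensional space $V$ spanned by the
$H(x,\cdot)$ with $x\in\ap{w}{\ell}$.
Since $E_{\ell}(w)=0$, we also have $s\in V$.

In the same way, using \eqref{eq:nz} with the rows $\ap{w+1}{\ell}$ and
the other expression for $E_{\ell}(w)$, we find that $s$ and the vectors
$H(\cdot,x)$ with $w-N+2\leq x\leq w+\ell-1$ lie in the space $V'$ spanned
by the $H(\cdot,x)$ with $x\in\ap{w}{\ell}$.

By \eqref{eq:sym}, $H(x,\cdot)+H(\cdot,x)$ is a multiple of
$s\in V\cap V'$. Hence $V=V'$.
For each $x$ in the statement, this space contains one of $H(x,\cdot)$ and
$H(\cdot,x)$, and therefore both.
\end{proof}

\begin{proposition}
\label{prop:one}
The formula \eqref{eq:free} holds for $m=1$.
\end{proposition}

\begin{proof}
Given $a$ and $u$, define two numbers $x,z$ and a function $\phi$ by
\[
(x,z,\phi)=
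\begin{cases}
\bigl(u+d_a,\ u-d_a-1,\ H(\cdot,u-d_a-N)\bigr)&a<r,\\
(u,\ u,\ s)&a=r.
\end{cases}
\]
In both cases $z=x-2(r-a)$, and
\begin{align}
\label{eq:factors}
\phi(x-N)=T^{(a)}_1(u-N),\qquad
[\ap{x-1}{\ell}\,|\,\ap{z}{\ell}]=T^{(a)}_{t_a\ell}(u^-).
\end{align}
Form the matrix whose $\ell+1$ rows are $\phi$ and the $H(x',\cdot)$ with
$x'\in\ap{x-1}{\ell}$, evaluated at the $\ell+a$ points
$x-N,\,x-N+2,\dots,z+\ell-1$.

By \eqref{eq:nz}, the last $\ell$ rows have a nonzero minor in any $\ell$
consecutive columns.
Any $\ell+1$ consecutive columns are indexed by some $\ap{w}{\ell+1}$ with
$x-\hv\leq w\leq z-1$.
They are dependent by Lemma \ref{lem:rank}, which applies because
\[
1-\ell\leq x'-w\leq N-2
\quad\text{and, for $a<r$,}\quad
0<w-(u-d_a-N)\leq N-2 .
\]
By (L) the matrix has rank $\ell$.
So the row $\phi$ is a linear combination of the other rows.
The first column is $(\phi(x-N),1,0,\dots,0)$ by \eqref{eq:tri}.
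Thus the second row enters this combination with the coefficient
$\phi(x-N)$.

Let $\Delta$ be the minor in the last $\ell$ columns $\ap{z}{\ell}$ with
the second row omitted. What we have shown gives
\[
\Delta=\phi(x-N)\,[\ap{x-1}{\ell}\,|\,\ap{z}{\ell}].
\]
If $a=r$, then $\Delta=[\bullet,\ap{u}{\ell-1}\,|\,\ap{u}{\ell}]
=E_{\ell-1}(u)$.
If $a<r$, then $\phi$ equals $(1,0,\dots,0)$ on $\ap{z}{\ell}$ by
\eqref{eq:tri}, so
$\Delta=[\ap{x}{\ell-1}\,|\,\ap{z+1}{\ell-1}]=D^{(a)}_{\ell-1}(u)$.
In either case $\Delta=T^{(a)}_{t_a\ell-1}(u)$, and \eqref{eq:factors}
finishes the proof.
\end{proof}

For $m=0$ the formula \eqref{eq:free} is trivial.
By Lemma \ref{lem:unique}, it now suffices to see that each side of
\eqref{eq:free} satisfies \eqref{eq:T} for $0<m<t_a\ell$.
The left side does, since these relations are invariant under
$m\mapsto t_a\ell-m$.
For the right side, put $g^{(a)}_m(u)=T^{(a)}_{t_a\ell}(v)$, where
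$v=u-m/t_a$. Then
\begin{align}
\label{eq:gauge}
g^{(a)}_m(u^-)g^{(a)}_m(u^+)=g^{(a)}_{m-1}(u)g^{(a)}_{m+1}(u)
=T^{(a)}_{t_a\ell}(v^-)T^{(a)}_{t_a\ell}(v^+)=M^{(a)}_{t_a\ell}(v),
\end{align}
the last equality being \eqref{eq:T} at the boundary.
In each of its four cases, the monomial $M^{(a)}_m(u)$ evaluated on $g$ is
also $M^{(a)}_{t_a\ell}(v)$.
So multiplication by $g$ rescales the three terms of \eqref{eq:T} by a
common factor, and takes solutions to solutions.
Theorem \ref{thm:free} follows.
\qed

\subsection{Proof of Theorems \ref{thm:T} and \ref{thm:Y}}
By Lemma \ref{lem:pos} we may work with positive solutions.
Under the unit boundary condition, \eqref{eq:free} is
Theorem \ref{thm:T} (i).
A positive solution of the Y-system has the form \eqref{eq:TY} by
Proposition \ref{prop:lift}.
Insert \eqref{eq:free} into this expression for
$1+Y^{(a)}_{t_a\ell-m}(u)$.
The factors $g$ cancel by \eqref{eq:gauge}, leaving $1+Y^{(a)}_m(u-N)$.
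This is Theorem \ref{thm:Y} (i).
In both theorems, (ii) is (i) applied twice.
\qed

\section{Dilogarithm identities}

It remains to establish Theorem \ref{thm:DI}.
For a positive solution $Y$ of $\mathbb{Y}_{\ell}(B_r)$, put
\[
\Sigma(Y)=\sum_{J}L\left(\frac{Y}{1+Y}\right),\qquad
J=\{(a,m,u)\in\Il\mid 0\leq u<N\}.
\]
By half periodicity, $[0,N)$ may be replaced by any interval $[c,c+N)$.

\subsection{Constancy}

\begin{proposition}
\label{prop:const}
The number $\Sigma(Y)$ does not depend on $Y$.
\end{proposition}

\begin{proof}
Lift $Y$ to a free solution $T$.
For $0\leq\tau\leq1$, let $e^f$ be the free solution with the values
$T^{\tau}$ on $S$.
Let $p$, $q$, and $\Sigma$ be attached to it through \eqref{eq:TY}, and
let a dot denote $d/d\tau$.
The solution at $\tau=0$ does not depend on $Y$, so it is enough to show
that $\dot\Sigma=0$ for $\tau>0$.

The function $f$ is proportional to $\tau$ on $S$.
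The same holds on the boundary $m=t_a\ell$, where $f$ obeys the closed
linear system $Cf=0$.
By Theorem \ref{thm:free} it then holds on the translate of $S$ by $N$.
Thus $k=\tau\dot f-f$ vanishes on these three sets.
The definition of $L$ gives $2\,dL(Y/(1+Y))=q\,dp-p\,dq$.
By \eqref{eq:lift} we have $\tau\dot p=p+Ak$ and $\tau\dot q=q+Ck$ on
$\Il$. Hence
\[
2\tau\dot\Sigma=\sum_J(q\cdot Ak-p\cdot Ck).
\]

Let $k'$ be the restriction of $k$ to $J$.
It is supported at points $(b,n,v)$ with $1/t_b\leq v<N-1/t_b$, while
$k-k'$ is supported where $v<-1/t_b$ or $v\geq N+1/t_b$.
The operators $A$ and $C$, evaluated at $(a,m,u)$, involve only points
$(b,n,v)$ with $|v-u|\leq1/t_b$.
So $Ak'$ and $Ck'$ agree with $Ak$ and $Ck$ on $J$, and vanish on
$\Il\setminus J$. By \eqref{eq:Ylog},
\[
2\tau\dot\Sigma=(q,Ak')-(p,Ck')=(Aq-C^*p,k')=0.\qedhere
\]
\end{proof}

\subsection{A tropical solution}
Call $(a,m,u)\in\Il$ {\em odd} if $a=r$ and $m$ is odd.
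Let $\mathcal{I}^+\subset\Il$ be defined by requiring $u\in\hf+\mathbb{Z}$
if $a=r$ and $m$ is even, and $u\in\mathbb{Z}$ otherwise.
The Y-system splits into two independent subsystems, whose unknowns are
labelled by $\mathcal{I}^+$ and by its translate by $\hf$.
The relations of the first are labelled by the odd triples with
$u\in\hf+\mathbb{Z}$ and the other triples with $u\in\mathbb{Z}$.
Let $\mathcal{R}$ be this set of labels.

\begin{lemma}
\label{lem:trop}
There are functions $\bar p,\bar q$ on $\mathcal{I}^+$ such that
$C^*\bar p=A\bar q$ on $\mathcal{R}$ and, in the region $-\hv\leq u<\ell$,
\par
(a) $\bar p>0$ and $\bar q=0$ at the points with $u<0$ which are not odd,
\par
(b) $\bar p=\bar q=0$ at the odd points with $u\leq0$,
\par
(c) $\bar p=0$ and $\bar q>0$ at all other points.
\end{lemma}

\begin{proof}
Put $\theta=\pi/\hv$, $\eta=\pi/\ell$, and
\[
P_a(u)=-c_a\sin\bigl((u+\tfrac14)\theta\bigr),\qquad
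c_a=\sin a\theta\quad(0\leq a<r),\qquad c_r=\hf .
\]
For $a\in I$ we have $P_a(0)<0$, and $P_a(u)>0$ for $-\hv\leq u\leq-\hf$.
Since $\sin r\theta=\sin(r-1)\theta=\cos(\theta/2)$, the addition formula
gives
\begin{align*}
P_a(u-1)+P_a(u+1)&=P_{a-1}(u)+P_{a+1}(u)\qquad(1\leq a\leq r-2),\\
P_{r-1}(u-1)+P_{r-1}(u+1)&=P_{r-2}(u)+P_r(u-\hf)+P_r(u+\hf),\\
P_r(u-\hf)+P_r(u+\hf)&=P_{r-1}(u).
\end{align*}
Let $\bar p^{(a)}_m(u)=\sin(m\eta/t_a)P_a(u)$ at the points with $u<0$
which are not odd, and let $\bar p=0$ elsewhere.
By the three identities, $C^*\bar p$ vanishes on $\mathcal{R}$ except next
to the cutoff. Precisely,
\begin{align}
\label{eq:source}
(C^*\bar p)^{(a)}_m(u)
=\sin(m\eta/t_a)\,(\lambda_a\delta_{u,-1}+\mu_a\delta_{u,0}),
\end{align}
where $\lambda_a=-P_a(0)>0$ for $a<r$, $\lambda_r=0$, and the numbers
\[
\mu_a=P_a(-1)\quad(a\leq r-2),\qquad
\mu_{r-1}=P_r(-\tfrac32),\qquad \mu_r=P_r(-\hf)
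\]
are positive. Here we used $P_{r-1}(-1)-P_r(-\hf)=P_r(-\tfrac32)$.

The function $\gamma(u)=\sin(\eta\max(u,0))$ satisfies
\[
\gamma(u^-)+\gamma(u^+)-2\cos(\eta/t_a)\gamma(u)
=\sin(\eta/t_a)\,\delta_{u,0}\qquad(u\in t_a^{-1}\mathbb{Z}).
\]
Define
\[
\bar q^{(a)}_m(u)=\frac{\sin(m\eta/t_a)}{\sin(\eta/t_a)}
\bigl(\lambda_a\gamma(u+1)+\mu_a\gamma(u)\bigr).
\]
This expression vanishes at $m=0,t_a\ell$, so $A\bar q$ equals the right
side of \eqref{eq:source} on $\mathcal{R}$.
The signs (a)--(c) follow, because $\gamma$ is positive on $(0,\ell)$ and
vanishes for $u\leq0$ and at $u=\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DI}}
Put $y=\bar p-\bar q$.
Let $Y_{\tau}$ be the positive solution on $\mathcal{I}^+$ with the values
$e^{\tau y}$ on $S\cap\mathcal{I}^+$.
Extend it to $\Il$ by using its translate by $\hf$ for the other
subsystem.
Then $\Sigma(Y_{\tau})$ is twice the corresponding sum over the points of
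$\mathcal{I}^+$ with $-\hv\leq u<\ell$.

In this region $\bar p=\max(y,0)$ and $\bar q=\max(-y,0)$.
By Lemma \ref{lem:trop}, $y$ therefore obeys the same recursion there as
$\log Y_{\tau}$, except that $\log(1+e^x)$ is replaced by $\max(x,0)$.
These two functions differ by at most $\log2$.
Induction along the recursion of Section \ref{subsec:rec} gives
\[
\log Y_{\tau}=\tau y+O(1)\qquad(\tau\to\infty)
\]
throughout the region. We take the limit of each term.

There are $r(\ell-1)\hv$ points of type (a). At these $Y_{\tau}\to\infty$,
and each contributes $\pi^2/6$.
At the points of type (c), $Y_{\tau}\to0$ and the contribution is $0$.
The points of type (b) are the $(r,m,u)$ with $m=1,3,\dots,2\ell-1$ and
$u=-\hv,\dots,-1,0$.
For each $m$, group them into $r$ pairs with consecutive $u$.
By \eqref{eq:Y} and (a), the product of $Y_{\tau}$ over a pair tends to
$1$.
So the two arguments of $L$ have a sum tending to $1$.
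By Euler's relation and the uniform continuity of $L$, the pair
contributes $\pi^2/6$.

By Proposition \ref{prop:const}, every positive solution $Y$ thus
satisfies
\[
\frac{6}{\pi^2}\Sigma(Y)=2\bigl(r(\ell-1)\hv+r\ell\bigr)=2r(2r\ell-2r+1).
\]
The sum in \eqref{eq:DI1} is $2\Sigma(Y)$, which proves \eqref{eq:DI1}.
It has $4N(r\ell+\ell-r)$ terms, so Euler's relation gives \eqref{eq:DI2}.
For a solution independent of $u$, dividing \eqref{eq:DI1} by $4N$ gives
\eqref{eq:DI3}.
\qed

\end{document}
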